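\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\newcommand{\SBim}{\mathrm{SBim}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\CT}{\mathcal T}
\newcommand{\CK}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\bV}{{\textstyle\bigwedge}}

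\title{Horizontal traces of Coxeter braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the horizontal traces of the Rouquier complexes of all Coxeter braids, with arbitrary signs, for every finite Coxeter group. Each trace is a direct sum of Solomon summands of Koszul complexes, one for each member of an explicit family of relative Coxeter groups. This settles a conjecture of Gorsky and Wedrich: the complex they predicted is always a direct summand, and it is the whole trace only in type $A$. The other summands come from cuspidal objects, which we construct using only Soergel bimodules, also in the non-crystallographic types. Finally, we show that the derived endomorphism algebra of the positive Coxeter braid is generated by rotation of the annulus, and that its dimension is the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

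Closing up a braid in the annulus gives the universal trace on the Hecke algebra. The categorical version of this operation is the horizontal trace of the category of Soergel bimodules, which makes sense for any finite Coxeter system $(W,S)$. We write $\CT$ for its Karoubi completion and $\tr(X)$ for the closure of a bimodule $X$.

In type $A$, the category $\CT$ is generated by the closure $E$ of the monoidal unit \cite{QR,GW}. Gorsky and Wedrich used this to compute the closures $C_\epsilon\in K^b(\CT)$ of the \emph{Coxeter braids}
\[
\sigma_\epsilon=\sigma_{s_1}^{\epsilon_1}\cdots\sigma_{s_r}^{\epsilon_r},\qquad S=\{s_1,\dots,s_r\},\quad \epsilon_i=\pm1 .
\]
Their answer is
\begin{equation}\label{eq:GW}
C_\epsilon[|\epsilon|_+]\simeq p_\epsilon\Cube_W .
\end{equation}
Here $\Cube_W$ is the Koszul complex of the simple roots acting on $E$, the element $p_\epsilon\in\C[W]$ is an idempotent of Solomon \cite{Sol}, and $|\epsilon|_+$ counts the positive signs. In \cite[Section 7]{GW} they conjectured \eqref{eq:GW} for other Coxeter groups. They also asked for a Soergel-theoretic construction of the objects of $\CT$ that should correspond to cuspidal character sheaves.

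It turns out that the two problems have to be solved together.

\subsection{The decomposition}

Let $W$ be irreducible, with rank $r$, Coxeter number $h$ and complexified reflection representation $\hh$.

\begin{defi}
A subset $J\subset S$ is \emph{admissible} if its type occurs in the following table, which also defines the integer $d_J$. For all other subsets we put $d_J=0$.
\[
\begin{array}{c|ccccccccc}
J&\emptyset&I_2(m),\ m\ge4&D_4&E_6&E_7&E_8&F_4&H_3&H_4\\ \hline
d_J&1&m-3&1&2&2&6&4&2&15
\end{array}
\]
\end{defi}

For admissible $J$, let $N_J$ be the group of elements of $W$ that permute the simple roots of $J$. It is a Coxeter group with generators indexed by $S\setminus J$, and its reflection representation is $U_J=(\hh^*)^{W_J}$. Let $\epsilon^J$ be the restriction of $\epsilon$ to $S\setminus J$, and let $p_{\epsilon^J}\in\C[N_J]$ be its Solomon idempotent.

\begin{thm}\label{thm:main}
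There are objects $E_J\in\CT$, indexed by the admissible subsets, such that $E_\emptyset=E$, $\Hom(E_J,E_K)=0$ for $J\ne K$, and
\[
\End(E_J)\cong D_J\otimes\big(\Sym(U_J)\rtimes N_J\big)
\]
for a commutative algebra $D_J$ of dimension $d_J$ in degree zero. With $\rho=r-|J|$, form the Koszul complex
\[
\Cube_J=\big[\,q^{\rho}\bV^{\rho}U_J\otimes E_J\to\cdots\to q^{2-\rho}U_J\otimes E_J\to\underline{q^{-\rho}E_J}\,\big]
\]
and let $N_J$ act on it diagonally. Then for every $\epsilon$ we have
\begin{equation}\label{eq:main}
C_\epsilon\simeq\bigoplus_{J\ \mathrm{admissible}}p_{\epsilon^J}\Cube_J\,[-|\epsilon^J|_+].
\end{equation}
None of these summands is contractible.
\end{thm}

For reducible $W$, the complex $C_\epsilon$ is the external tensor product of the complexes for the irreducible factors. This gives the following.

\begin{cor}\label{cor:GW}
Let $W$ be any finite Coxeter group and let $\epsilon$ be any sequence of signs. Then $p_\epsilon\Cube_W$ is a direct summand of $C_\epsilon[|\epsilon|_+]$ in $K^b(\CT)$, with complement orthogonal to $E$. The equivalence \eqref{eq:GW} holds if and only if $W$ is a product of symmetric groups.
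\end{cor}

\begin{exa}
In types $B_r$ and $D_r$ there are two summands. The first is the one predicted in \cite{GW}. The second has the same shape, but for the Coxeter group $B_{r-2}$ or $B_{r-4}$, respectively. In type $E_8$ there are five summands, and the groups $N_J$ have types $E_8$, $F_4$, $G_2$, $A_1$ and $\emptyset$.
\end{exa}

\subsection{Cuspidal objects}

We call an object of $\CT$ \emph{cuspidal} if it has no nonzero morphisms to or from closures of Soergel bimodules of proper parabolic subgroups. We require this also for the higher morphisms in the derived trace of Gorsky, Hogancamp and Wedrich \cite{GHW}.

For $I\subset S$, let $B_I$ be the product of the bimodules $B_s$ for $s\in I$, each taken once. Rotating the annulus through a full turn defines an endomorphism $\theta$ of every closure, called the \emph{rotator}.

\begin{thm}\label{thm:cusp}
Let $W$ be irreducible. There is a unique decomposition $\tr(B_S)=\Xi\oplus\Xi'$ in which $\Xi$ is cuspidal and $\Xi'$ is a summand of a sum of shifts of the objects $\tr(B_I)$ with $I\subsetneq S$. The algebra $\End(\Xi)$ lies in degree zero, is generated by $\theta$, and has dimension $d_S$. The object $\Xi$ has no higher endomorphisms in the derived trace.
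\end{thm}

The object $E_J$ of Theorem \ref{thm:main} is induced from the object $\Xi$ for $W_J$. Theorem \ref{thm:cusp} is proved together with the next result.

\begin{thm}\label{thm:rot}
Let $W$ be irreducible and let $\sigma=\sigma_{s_1}\cdots\sigma_{s_r}$. The endomorphism algebra of $\sigma$ in the derived trace is concentrated in bidegree $(0,0)$ and has basis $1,\theta,\dots,\theta^{h-1}$.
\end{thm}

\subsection{Relation to earlier work}

Our model is Lusztig's study of the Deligne--Lusztig variety of a Coxeter element \cite{Lus76}. There Frobenius has $h$ eigenspaces on cohomology, and they are found by induction over Levi subgroups. We borrow this strategy, with $\theta$ in the role of Frobenius. For Weyl groups, $d_S$ agrees with the number of cuspidal eigenspaces in his tables.

Also for Weyl groups, Ho and Li \cite{HL} identified the derived trace with a category of graded character sheaves, and Trinh \cite{Tri} studied the Springer part of traces of braids geometrically. We use no geometry, and so the proofs apply to $H_3$, $H_4$ and all dihedral groups. For these groups Lusztig predicted a theory of unipotent characters in \cite{Lus93}. The algebra $\End(E)$ was computed by Elias and Lauda \cite{EL}. Its derived version was computed in \cite{GHW} using a semiorthogonal decomposition, and Section \ref{sec:res} is a parabolic extension of that method.

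\begin{rem}
Theorem \ref{thm:cusp} says that $D_J=\C[\theta]/(Q_J)$ for a polynomial $Q_J$ of degree $d_J$. We do not compute the roots of $Q_J$, and we do not prove that they are distinct. We construct only those cuspidal objects that occur in closures of Coxeter braids.
\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:traces} sets up the derived trace, and Section \ref{sec:res} computes morphisms out of parabolic closures. The three theorems are then proved by one induction on the rank. We split off the objects $E_J$ in Section \ref{sec:series}, identify the Koszul complexes in Section \ref{sec:cox}, and determine the cuspidal remainder in Section \ref{sec:rot}. The appendix contains two general lemmas.

\section{Soergel bimodules and their traces}\label{sec:traces}

\subsection{Rouquier complexes}

Let $R=\Sym(\hh^*)$, with $\hh^*$ in degree two, and let $\SBim$ be the category of Soergel bimodules. Morphism spaces are graded and contain the maps of all degrees. The shift $q^kR$ is generated in degree $k$. Tensor products are written as juxtaposition. Differentials lower the homological degree, the shift $[1]$ raises it, and underlined terms are in degree zero. We write $\CK$ for the dg category of bounded complexes over $\SBim$.

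Let $B_s=q^{-1}R\otimes_{R^s}R$. Let $m_s$ be multiplication, and let $\delta_s(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$, so that $m_s\delta_s=\alpha_s$. We identify braids with their Rouquier complexes:
\[
\sigma_s=[\,\underline{B_s}\xrightarrow{m_s}q^{-1}R\,],\qquad \sigma_s^{-1}=[\,qR\xrightarrow{\delta_s}\underline{B_s}\,].
\]
Fix a reduced word $\underline w$ for each $w\in W$, and let $\Delta_w$ and $\nabla_w$ be its positive and negative lifts. Both have the Bott--Samelson bimodule $B_{\underline w}$ in degree zero. This gives chain maps $\Delta_w\to B_{\underline w}\to\nabla_w$, whose composite we call $\iota_w$. On both complexes, right multiplication by $x\in R$ is homotopic to left multiplication by $w(x)$.

\begin{thm}[{\cite[Theorem 1.1]{LW}}]\label{thm:LW}
The complex $\Hom(\Delta_v,\nabla_w)$ is acyclic for $v\ne w$. For $v=w$ its homology is $R\cdot\iota_w$.
\end{thm}

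As $w$ runs over a lower ideal for the Bruhat order, the three families $\Delta_w$, $\nabla_w$ and $B_{\underline w}$ generate the same thick subcategory. If $ws>w$, there is a triangle $q\nabla_w\to\nabla_wB_s\to\nabla_{ws}$, and $\nabla_{ws}B_s\simeq q^{-1}\nabla_wB_s$. Hence, for a Bott--Samelson bimodule $Y$, the complex $\nabla_wY$ is an iterated extension of $q$-shifts of the $\nabla_{wy}$, where $y$ runs over subwords of $Y$. The same holds for the complexes $\Delta_w$, and for multiplication on the left.

\subsection{The derived trace}

We recall the construction from \cite{GHW}. For $X,Y\in\CK$, let $\CH(X,Y)$ be the Hochschild chain complex of $\CK$ with coefficients in the bimodule
\[
M(Z,Z')=\Hom(XZ,Z'Y).
\]
The shuffle product makes these the morphism complexes of a dg category. We write $H_i(X,Y)$ for their homology. By Morita invariance of Hochschild homology \cite{Kel}, we may let $Z,Z'$ range over $\SBim$ only.

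A chain map $\varphi\colon XZ\to ZY$ defines a class $[Z,\varphi]\in H_0(X,Y)$, and composition tensors the objects $Z$. If $Z$ is invertible and $\varphi$ is a homotopy equivalence, then $[Z,\varphi]$ is invertible. The rotator is $\theta=[X,\id_{XX}]$. It commutes with all morphisms in $H_0$, and $\theta^k=[X^k,\id]$.

If $X$ and $Y$ are bimodules, then $H_0(X,Y)$ is the morphism space of the ordinary horizontal trace, and $[Z,\varphi]=\sum_i(-1)^i[Z_i,\varphi_i]$. The category $\CT$ is the graded Karoubi completion of this trace, and each $H_i$ extends to a bifunctor on $\CT$. For a complex $X$ we write $\tr(X)\in K^b(\CT)$ for its termwise closure, so $C_\epsilon=\tr(\sigma_\epsilon)$. We write $\add(G)$ for the category of summands of finite sums of $q$-shifts of $G$.

Taking monoidal duals gives an anti-automorphism of the derived trace, which we call \emph{duality}. It reverses Bott--Samelson words and preserves the degrees of morphisms.

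\begin{lem}\label{lem:slide}
Up to isomorphism, $\tr(B_I)$ does not depend on the order of the factors. A polynomial acts on $\tr(B_I)$ in the same way wherever it is inserted in the tensor product. For $s\in I$ we have $\delta_sm_s=\alpha_s$ on $\tr(B_I)$.
\end{lem}

\begin{proof}
The Coxeter graph is a forest, so any two orders are related by cyclic shifts and by exchanges of commuting letters. Left and right multiplication agree on any closure. The fundamental weight of $s$ slides through $B_t$ for all $t\ne s$, so it can be moved around the annulus from any position to any other. These weights generate $R$. The last claim now follows from the formula for $\delta_s$.
\end{proof}

For $J\subset S$, let $\SBim_J\subset\SBim$ be the subcategory generated by the $B_s$ with $s\in J$. We write $\CH^J$ and $H^J_*$ for morphisms in its derived trace. Since $\hh^*=\mathrm{span}(\alpha_s: s\in J)\oplus U_J$, the category $\SBim_J$ is obtained from the Soergel category of $W_J$ by extending scalars to $R_J=\Sym(U_J)$. By the K\"unneth formula, $H^J_*$ is obtained from the corresponding groups for $W_J$ by tensoring with the algebra of differential forms
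\[
\Omega_J^*=R_J\otimes\bV^*U_J .
\]

\subsection{Relative Coxeter groups}

Let $W$ be irreducible and let $J$ be admissible. Inspection of the Coxeter graphs shows that no other subset of $S$ has the type of $J$. In particular, $J$ is conjugate to no other subset of $S$.

By \cite[Theorem 5.9]{Lus76} and \cite{How}, the group $N_J$ is a Coxeter group with generators $\bar s=w_0^{J\cup\{s\}}w_0^J$ for $s\notin J$, where $w_0^K$ is the longest element of $W_K$. It acts faithfully on $U_J$ as a reflection group, and $N_J\cap W_{J\cup\{s\}}=\{1,\bar s\}$. This action is irreducible for $J\ne S$. Indeed $N_\emptyset=W$, and in the other cases $N_J$ has type $A_1$, $A_2$, $B_k$, $F_4$, $G_2$ or $I_2(10)$.

The element $w_0^Jw_0^S$ lies in $N_J$ and changes the sign of every root outside the root system of $J$. Therefore
\begin{equation}\label{eq:flip}
u\mapsto w_0^Jw_0^Su\ \text{ exchanges the conditions $us>u$ and $us<u$ on $N_J$, for every $s\notin J$.}
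\end{equation}

Finally, we recall Solomon's theorem \cite{Sol}. Let $N$ be a finite Coxeter group with a sign attached to each generator, and let $P$ be the set of positive generators. The Solomon idempotent $p$ generates a left ideal isomorphic to $\C[N]ab$, where $a$ symmetrizes over $N_P$ and $b$ antisymmetrizes over the complementary parabolic subgroup. This module is nonzero and has character
\begin{equation}\label{eq:solomon}
\sum_{K\supset P}(-1)^{|K\setminus P|}\,\mathrm{Ind}_{N_K}^N1 .
\end{equation}
The right module $p\,\C[N]$ has the same character.

\section{Restriction to parabolic subgroups}\label{sec:res}

\subsection{A filtration}

Let $J\subset S$ be arbitrary. Let ${}^JW$ be the set of minimal representatives of the cosets $W_Ju$, and choose a total order on it that refines the Bruhat order. Let $\CK_{\le u}$ be the thick subcategory generated by the $\Delta_w$ with $w\in W_Jv$ and $v\le u$, and define $\CK_{<u}$ similarly.

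Letting $Z,Z'$ range over $\CK_{\le u}$ defines a filtration of $\CH(X,Y)$. For $X\in\SBim_J$ it is preserved by precomposition with $\CH^J$. It is also preserved by bimodule maps $Y\to Y'$.

\begin{lem}\label{lem:gr}
The subquotient $\mathrm{gr}_u\CH(X,Y)$ is quasi-isomorphic to the Hochschild complex of $\SBim_J$ with coefficients in
\[
(Z,Z')\mapsto\Hom(XZ\Delta_u,Z'\nabla_uY).
\]
This identification is $R^W$-linear and natural in $Y$.
\end{lem}

\begin{proof}
For $x\in W_J$ we have $\Delta_x\Delta_u\simeq\Delta_{xu}$ and $\nabla_x\nabla_u\simeq\nabla_{xu}$. Let $Z,Z'\in\SBim_J$, and resolve $Z$ by the $\Delta_x$ and $Z'$ by the $\nabla_x$. Theorem \ref{thm:LW} shows that $Z\Delta_u$ is left orthogonal to $\CK_{<u}$, that $Z'\nabla_u$ is right orthogonal to it, and that
\begin{equation}\label{eq:ff}
-\otimes\iota_u\colon\Hom(Z,Z')\to\Hom(Z\Delta_u,Z'\nabla_u)
\end{equation}
is a quasi-isomorphism. The maps $Z\Delta_u\to ZB_{\underline u}\to Z\nabla_u$ have cones in $\CK_{<u}$. So $Z\mapsto ZB_{\underline u}$ is a Morita equivalence from $\SBim_J$ to $\CK_{\le u}/\CK_{<u}$, and Lemma \ref{lem:rel} applies.
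\end{proof}

Here are two consequences of the case $J=\emptyset$.

\begin{cor}\label{cor:depth}
For $X,Y\in\CT$, the $R^W$-module $H_*(X,Y)$ is finitely generated. If it is finite-dimensional, then $H_i(X,Y)=0$ for $i>0$.
\end{cor}

\begin{proof}
First let $X$ and $Y$ be Bott--Samelson bimodules. By Theorem \ref{thm:LW} and the discussion after it, $\Hom(X\Delta_u,\nabla_uY)$ has homology only in degree zero, and this homology is free of finite rank over $R^W$. The Hochschild homology of $R$ is computed by a Koszul complex of length $r$. Thus $\CH(X,Y)$ is an iterated extension of complexes of finite free $R^W$-modules in homological degrees $0,\dots,r$.

The ring $R^W$ has depth $r$. So the local cohomology of $\CH(X,Y)$ at the origin vanishes in positive homological degrees. This property passes to direct summands. For a summand with finite-dimensional homology, local cohomology equals homology.
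\end{proof}

\begin{cor}\label{cor:euler}
If $W$ is irreducible, the graded Euler characteristic of $H_*(\sigma,\sigma)$ is the constant $h$.
\end{cor}

\begin{proof}
Let $(P,P')$ be the graded Euler characteristic of $\Hom(P,P')$, multiplied by $(1-q^2)^r$. The classes of $\Delta_u$ and $\nabla_u$ are dual bases of the Hecke algebra for this sesquilinear pairing. By Lemma \ref{lem:gr} and the Koszul resolution, the Euler characteristic in question is
\[
\sum_{u\in W}(\sigma\Delta_u,\nabla_u\sigma)=\sum_{u\in W}(\sigma\Delta_u\sigma^{-1},\nabla_u).
\]
Up to inverting $q$, this is the trace of conjugation by $\sigma$ on the Hecke algebra. That operator has finite order, because $\sigma^h$ is central in the braid group. Its trace is therefore independent of $q$. At $q=1$ it is the order of the centralizer of a Coxeter element, which is $h$ \cite{Spr}.
\end{proof}

\subsection{Words with distinct letters}

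\begin{lem}\label{lem:letter}
Let $u\in{}^JW$, $s\in S$ and $Z,Z'\in\SBim_J$. Let $Y=B_I$ with $s\notin I$.
\begin{enumerate}
\item[(a)] If $t=usu^{-1}$ lies in $J$, then $\nabla_uB_s\simeq B_t\nabla_u$.
\item[(b)] Otherwise, the functor $\Hom(Z\Delta_u,Z'\nabla_u(-)Y)$ sends $\delta_s$ to a quasi-isomorphism if $us>u$. It sends $m_s$ to a quasi-isomorphism if $us<u$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), both complexes are non-split extensions of $\nabla_{us}\simeq\nabla_{tu}$ by $q\nabla_u$. Since $\nabla_u$ is invertible, such extensions are classified by the degree zero maps $\sigma_s^{-1}\to qR[1]$. These form a one-dimensional space.

In (b), the cone of the map in question is $\Hom(Z\Delta_u,Z'\nabla_{us}Y)$, up to a shift. By Theorem \ref{thm:LW}, this is acyclic unless $usy\in W_Ju$ for some subword $y$ of $Y$. Suppose that this happens. Then $sy$ lies in the parabolic subgroup $u^{-1}W_Ju$, which is the pointwise stabilizer of its fixed space. As $sy$ is a product of distinct simple reflections, every vector it fixes is fixed by $s$. So $usu^{-1}\in W_J$. Deodhar's lemma then gives $usu^{-1}\in J$, a contradiction.
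\end{proof}

For $Y=B_I$, define $Y^u\in\SBim_J$ letter by letter. In case (a) replace $B_s$ by $B_{usu^{-1}}$. In case (b) replace it by $qR$ if $us>u$, and by $q^{-1}R$ if $us<u$. Thus $Y^u$ is a shift of $B_{J\cap uIu^{-1}}$.

\begin{prop}\label{prop:res}
Let $Y=B_I$. There are morphisms $\varphi_u\colon\tr(Y^u)\to\tr(Y)$ in $\CT$ such that, for all $X\in\SBim_J$, composition with them is an isomorphism
\[
\bigoplus_{u\in{}^JW}H^J_*(X,Y^u)\xrightarrow{\ \sim\ }H_*(X,Y).
\]
The summand indexed by $u$ lies in the $u$-th step of the filtration and maps isomorphically onto $\mathrm{gr}_u$. On $\mathrm{gr}_u$, the action of $x\in R$ on $\tr(Y)$ corresponds to the action of $u(x)$ on $\tr(Y^u)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:letter} to the letters of $Y$ from left to right, and then use \eqref{eq:ff}. This identifies the homology of $\Hom(Z\Delta_u,Z'\nabla_uY)$ with $\Hom(Z,Z'Y^u)$. The identification is natural in $Z$ and $Z'$, and it is compatible with tensoring on the left by $\SBim_J$. Hence it is given by composition with the chain map $Y^u\Delta_u\to\nabla_uY$ that corresponds to $\id_{Y^u}$.

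For degree reasons, this chain map has a single component $\varphi\colon Y^uB_{\underline u}\to B_{\underline u}Y$. Put $\varphi_u=[B_{\underline u},\varphi]$. Composition with $\varphi_u$ sends $\CH^J(X,Y^u)$ into the $u$-th step of the filtration. By Lemma \ref{lem:gr}, it induces a quasi-isomorphism onto $\mathrm{gr}_u$. So the sum of these maps is a quasi-isomorphism. The last claim follows by moving $x$ across $\Delta_u$.
\end{proof}

\section{Cuspidal series}\label{sec:series}

We now begin the proof of Theorems \ref{thm:main}, \ref{thm:cusp} and \ref{thm:rot}. Let $W$ be irreducible, and assume Theorem \ref{thm:cusp} for all irreducible groups of smaller rank.

For an admissible $J\subsetneq S$, let $\Xi_J$ be the cuspidal summand of $\tr(B_J)$ in the trace of $\SBim_J$, and let $E_J$ be its image in $\CT$. For $J=\emptyset$ we take all of $\tr(R)$. By the induction hypothesis,
\begin{equation}\label{eq:local}
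H_*^J(\Xi_J,\Xi_J)=D_J\otimes\Omega^*_J,
\end{equation}
where $D_J$ is generated by $\theta$ and has dimension $d_J$. For $s\in J$, the root $\alpha_s$ acts by zero on $\Xi_J$, because it factors through $\tr(B_{J\setminus\{s\}})$ by Lemma \ref{lem:slide}. So $R$ acts on $E_J$ through its quotient $R_J$.

A subset of $S$ has at most one connected component that is not of type $A$. Applying the induction hypothesis to each component, we find that
\begin{equation}\label{eq:proper}
\tr(B_I)\in\add\Big(\bigoplus_{J\subset I\ \mathrm{admissible}}E_J\Big)\qquad\text{for all }I\subsetneq S .
\end{equation}

Until the end of Section \ref{sec:cox} we fix an admissible $J\subsetneq S$. We abbreviate
\[
N=N_J,\quad U=U_J,\quad D=D_J,\quad L=D\otimes R_J,\quad A=\End(E_J),\quad \rho=r-|J|.
\]

\subsection{Morphisms}

\begin{lem}\label{lem:free}
We have $H_*(E_J,\tr B_I)=0$ unless $J\subset I$. If $J\subset I$, it is a free right $D\otimes\Omega_J^*$-module with one generator in $\mathrm{gr}_u$ for each $u\in N$. This generator lies in $H_0$ and has $q$-degree
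\[
a_I(u)=\#\{s\in I\setminus J: us>u\}-\#\{s\in I\setminus J:us<u\}.
\]
Moreover, $H_*(E_J,E_K)=0$ for admissible $K\subsetneq S$ different from $J$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:res} to the summand $\Xi_J$ of $\tr(B_J)$. Since $\Xi_J$ is cuspidal, the term for $u$ vanishes unless $u^{-1}Ju\subset I$. This forces $u^{-1}Ju=J$, and hence $u\in N$. The remaining terms are given by \eqref{eq:local}. In particular, $H_*(E_J,E_K)\neq0$ implies $J\subset K$. By duality it also implies $K\subset J$.
\end{proof}

\begin{lem}\label{lem:crossed}
There are units $t_u\in A$ of degree zero, for $u\in N$, such that
\[
H_*(E_J,E_J)=\bigoplus_{u\in N}t_u\,(D\otimes\Omega_J^*),\qquad t_ut_v\in t_{uv}D^\times .
\]
Conjugation by $t_u$ fixes $D$ pointwise and acts on $\Omega^*_J$ by $u$.
\end{lem}

\begin{proof}
For $u\in N$, Lemma \ref{lem:letter}(a) gives an equivalence $B'\nabla_{u^{-1}}\simeq\nabla_{u^{-1}}B_J$, where $B'$ is a reordering of $B_J$. Together with Lemma \ref{lem:slide}, this yields an automorphism of $\tr(B_J)$. It preserves $E_J$, since the complement of $E_J$ is orthogonal to $E_J$. Let $t_u$ be its restriction to $E_J$.

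Modulo lower steps of the filtration, $t_u$ is the generator of $\mathrm{gr}_{u^{-1}}$ from Proposition \ref{prop:res}. So the $t_u$ form a basis. Moving polynomials across $\nabla_{u^{-1}}$ gives $t_ux=u(x)t_u$. Since $N$ acts faithfully on $U$, it follows that
\[
t_uL=\{a\in A: ax=u(x)a\text{ for all }x\in R_J\}.
\]
This implies $t_ut_v\in t_{uv}D^\times$. The algebra $D$ is central in $A$, because it is generated by $\theta$.

It remains to conjugate one-forms. A polynomial $f\in R^W$ acts in the same way on the two sides of every Soergel bimodule. So the Hochschild $1$-cycle $df$, with $Z=Z'=R$, commutes with all morphisms of $\CT$. Write $f$ as a sum of products $f'f''$, with $f'$ a $W_J$-invariant polynomial in the roots of $J$ and $f''\in R_J$. If $f'$ has positive degree, then both $f'$ and $df'$ vanish on $\Xi_J$, the latter by the induction hypothesis. By the Leibniz rule, $df$ therefore corresponds under \eqref{eq:local} to $1\otimes d\bar f$, where $\bar f$ is the image of $f$ in $R_J$.

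The forms $d\bar f$ are $N$-invariant. They span $\Omega^1_J$ over the fraction field of $R_J$, because $R_J$ is finite over $R^W$. Conjugation by $t_u$ is semilinear and fixes them, and $H_1(E_J,E_J)$ is torsion-free. Hence it acts on $\Omega_J^1$ by $u$.
\end{proof}

By Maschke's argument, a graded right $A$-module $H$ that is free of finite rank over $L$ is projective. Taking the coefficient of $t_1$ identifies $\Hom_A(H,A)$ with $\Hom_L(H,L)$.

\subsection{The cuspidal summand}

\begin{prop}\label{prop:split}
There is a unique decomposition $\tr(B_S)=\Xi\oplus\Xi'$ with $\Xi$ cuspidal and $\Xi'\in\add(\bigoplus_{J\subsetneq S}E_J)$.
\end{prop}

\begin{proof}
Put $H=\Hom(E_J,\tr B_S)$ and $H'=\Hom(\tr B_S,E_J)$. The $A$-module $H$ is projective by Lemma \ref{lem:free}. We claim that composition gives an isomorphism $H'\to\Hom_A(H,A)$.

Let $\delta\colon B_J\to B_S$ and $m\colon B_S\to B_J$ be the products of the maps $\delta_s$ and $m_s$ over $s\notin J$. By Lemma \ref{lem:slide}, $\delta m$ acts on $\tr(B_S)$ as $\pi=\prod_{s\notin J}\alpha_s$. Suppose that $g\in H'$ pairs to zero with $H$. Then $g\delta$ vanishes on $E_J$. It also vanishes on the complement of $E_J$ in $\tr(B_J)$, which has no nonzero maps to $E_J$. So $g\delta=0$, and hence $g\pi=0$.

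On $\mathrm{gr}_uH$, the element $\pi$ acts by $u(\pi)$, which is nonzero in $R_J$. Thus $\pi$ acts injectively on $H$, and by duality on $H'$. It follows that $g=0$.

By duality and Lemma \ref{lem:free}, the graded dimensions of $H'$ and of $\Hom_A(H,A)$ are
\[
\sum_{u\in N}q^{a_S(u)}\dim_qL\qquad\text{and}\qquad\sum_{u\in N}q^{-a_S(u)}\dim_qL .
\]
They agree by \eqref{eq:flip}, which proves the claim.

Now apply Lemma \ref{lem:split} to the mutually orthogonal objects $E_J$. We get a decomposition in which $\Xi$ has no nonzero morphisms in $\CT$ to or from any $E_J$. This orthogonality makes the decomposition unique, and so it is preserved by duality.

Finally, let $K\subsetneq S$ be arbitrary and let $X\in\SBim_K$. By Proposition \ref{prop:res}, every class in $H_*(X,B_S)$ is a sum of composites with morphisms $\tr(B_I)\to\tr(B_S)$ of $\CT$, where $I\subset K$. By \eqref{eq:proper}, these morphisms have zero component in $\Xi$. Hence $H_*(\tr X,\Xi)=0$, and dually $H_*(\Xi,\tr X)=0$.
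\end{proof}

By Lemma \ref{lem:slide}, all roots act by zero on $\Xi$. Corollary \ref{cor:depth} therefore gives
\begin{equation}\label{eq:xi}
\dim\End(\Xi)<\infty,\qquad H_i(\Xi,\Xi)=0\quad\text{for }i>0 .
\end{equation}

\section{Coxeter braids}\label{sec:cox}

Every term of $C_\epsilon$ is now a sum of objects of the mutually orthogonal categories $\add(E_J)$ and $\add(\Xi)$. So $C_\epsilon$ splits in the same way. The object $\Xi$ occurs once, in homological degree zero. The component in $\add(E_J)$ is determined by the complex $\Hom(E_J,C_\epsilon)$ of graded projective $A$-modules, which we now compute.

\subsection{Exactness}

Let $K_s=[\,qR\xrightarrow{\alpha_s}\underline{q^{-1}R}\,]$. For $\eta\in\{+,-,0\}^{S\setminus J}$, let $X_\eta$ be the ordered tensor product over $s\in S$ of the following factors. If $s\in J$, the factor is $B_s$. If $s\notin J$, it is $\sigma_s[1]$, $\sigma_s^{-1}$ or $K_s$, according as $\eta_s$ is $+$, $-$ or $0$. By Lemma \ref{lem:free},
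\begin{equation}\label{eq:reduce}
\Hom(E_J,C_\epsilon)[|\epsilon^J|_+]\cong\Hom(E_J,\tr X_{\epsilon^J}).
\end{equation}
Let $A_0=\bigoplus_ut_uD$ be the degree zero part of $A$, which we also regard as the quotient $A/UA$.

\begin{lem}\label{lem:exact}
The complex $\Hom(E_J,\tr X_\eta)$ is a projective resolution of $q^{-\rho}V_\eta$, for an $A_0$-module $V_\eta$ in degree zero. This module is free over $D$, with one generator in $\mathrm{gr}_u$ for each $u\in N$ that satisfies
\[
us>u\ \text{ whenever }\eta_s=+,\qquad us<u\ \text{ whenever }\eta_s=- .
\]
\end{lem}

\begin{proof}
Fix $u\in N$ and apply $\mathrm{gr}_u$ to every term. By Lemmas \ref{lem:gr} and \ref{lem:letter}, the map $\delta_s$ becomes invertible if $us>u$, and $m_s$ becomes invertible if $us<u$. This holds in any position of the word, because the letters to the left of $s$ are removed by isomorphisms that are natural in the rest of the word. So if $u$ violates one of the stated conditions, the complex is the cone of an isomorphism.

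Otherwise, consider the chain maps
\[
(\id,m_s)\colon\sigma_s^{-1}\to K_s,\qquad(\delta_s,\id)\colon K_s\to\sigma_s[1].
\]
After applying $\mathrm{gr}_u$, they identify our complex with the one for $\eta=0$. By Lemma \ref{lem:slide} and Proposition \ref{prop:res}, that is the Koszul complex of the elements $u(\alpha_s)$, $s\notin J$, acting on $L$. These elements project to a basis of $U$. So the homology is $q^{-\rho}D$, in homological degree zero. The lemma follows from the long exact sequences of the filtration.
\end{proof}

\subsection{The action of the relative Coxeter group}

Let $V_+$ be the module for $\eta=(+,\dots,+)$. An element $u\in N$ always satisfies $us>u$ for $s\in J$. So only $u=1$ contributes to $V_+$, and $V_+$ is free over $D$ on the image $v$ of $1\in A$.

We rescale each $t_u$ by a unit of $D$ so that $vt_u=v$. Applying the relation $t_ut_{u'}\in t_{uu'}D^\times$ to $v$ then gives $t_ut_{u'}=t_{uu'}$. From now on we write $u$ for $t_u$. Lemma \ref{lem:crossed} becomes
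\begin{equation}\label{eq:End}
H_*(E_J,E_J)=D\otimes(\Omega_J^*\rtimes N),\qquad A=D\otimes(R_J\rtimes N).
\end{equation}

\begin{lem}\label{lem:solomon}
We have $V_{\epsilon^J}\cong D\otimes p_{\epsilon^J}\C[N]$.
\end{lem}

\begin{proof}
For $K\subset S\setminus J$, let $V_K$ be the module for the word that is $+$ on $K$ and $0$ elsewhere. Let $\mathfrak a_s\subset A_0$ be the image of $\Hom(E_J,\tr B_{J\cup\{s\}})$ under $m_s$. It is a right ideal, and
\[
V_K=A_0\Big/\sum_{s\in K}\mathfrak a_s .
\]

We claim that $\mathfrak a_s=(1-\bar s)A_0$. Order ${}^JW$ so that the elements of $W_{J\cup\{s\}}$ come first. Then the $\bar s$-th step of the filtration of $A$ is $L\oplus\bar sL$. Since $\bar ss<\bar s$, the map $m_s$ is invertible on $\mathrm{gr}_{\bar s}$. So $\mathfrak a_s$ contains $\bar s-d$ for some $d\in D$, and $v\mathfrak a_s=0$ forces $d=1$. Thus $A_0/(1-\bar s)A_0$ surjects onto $V_{\{s\}}$. Both are free over $D$ of rank $|N|/2$, the latter by Lemma \ref{lem:exact} and \eqref{eq:flip}. This proves the claim.

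It follows that $V_K$ is $D$ tensored with the permutation module on the cosets of $\langle\bar s:s\in K\rangle$. Termwise we have $[\sigma_s^{-1}]=[K_s]-[\sigma_s[1]]$. Let $P$ be the set of positive signs of $\epsilon^J$. Taking Euler characteristics in $q$-degree $-\rho$ gives
\[
[V_{\epsilon^J}]=\sum_{K\supset P}(-1)^{|K\setminus P|}[V_K]
\]
in the Grothendieck group of $A_0$-modules. By \eqref{eq:solomon}, the two modules in the lemma have the same composition factors. Both are free over $D$, and hence projective over $D\otimes\C[N]$. Since $D$ is commutative and finite-dimensional, such modules are determined by their composition factors.
\end{proof}

\begin{prop}\label{prop:decomp}
We have $C_\epsilon\simeq\Xi\oplus\bigoplus_{J}p_{\epsilon^J}\Cube_J[-|\epsilon^J|_+]$, where $J$ runs over the proper admissible subsets.
\end{prop}

\begin{proof}
By \eqref{eq:End}, the complex $\Hom(E_J,\Cube_J)$ is the Koszul resolution of $q^{-\rho}A_0$. It is equivariant for the left action of $N$. Hence $\Hom(E_J,p_{\epsilon^J}\Cube_J)$ is a projective resolution of $q^{-\rho}D\otimes p_{\epsilon^J}\C[N]$. By Lemmas \ref{lem:exact} and \ref{lem:solomon}, so is the complex \eqref{eq:reduce}. The two are therefore homotopy equivalent. It remains to recall that $\Hom(E_J,-)$ is fully faithful on $\add(E_J)$.
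\end{proof}

\begin{rem}
For $J=\emptyset$, the class $[B_s,\id]\in\End(E)$ lies in $\mathfrak a_s$, since $\id_{B_s}$ factors through $\id\otimes m_s\colon B_sB_s\to B_s$. So our normalization is $s=1-[B_s,\id]$. This is the action of $W$ on $E$ used in \cite{GHW} and, in type $A$, in \cite{GW}.
\end{rem}

\section{The rotator}\label{sec:rot}

It remains to determine $\End(\Xi)$. We do this by computing $H_*(\sigma,\sigma)$ in two ways. Put $C=\tr(\sigma)$.

\subsection{Counting endomorphisms}

\begin{prop}\label{prop:count}
The algebra $H_*(\sigma,\sigma)$ lies in bidegree $(0,0)$ and has dimension $h$. It surjects onto $\End(\Xi)$ by an algebra map that sends $\theta$ to $\theta$. Moreover,
\begin{equation}\label{eq:count}
h=\sum_{J\subsetneq S}d_J\,(r-|J|+1)+\dim\End(\Xi).
\end{equation}
\end{prop}

\begin{proof}
With $Z,Z'$ ranging over $\SBim$, the complex $\CH(\sigma,\sigma)$ is the total complex of a bicomplex. Taking Hochschild homology first gives a convergent spectral sequence. Its second page is the homology of the complexes $H_k(C,C)$, where $H_k$ is applied termwise. This page depends only on the homotopy type of $C$, so we may use Proposition \ref{prop:decomp}. Different summands do not interact, by Lemma \ref{lem:free} and Proposition \ref{prop:split}.

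By \eqref{eq:End}, the summand for $J\subsetneq S$ contributes
\[
\Ext^i_A\big(V_+,V_+\otimes\bV^kU_J\big)=D_J\otimes\Hom_{N_J}\big(\bV^iU_J,\bV^kU_J\big)
\]
in homological degree $k-i$ and $q$-degree $2k-2i$. By a theorem of Steinberg \cite[V, \S2, Exercise 3]{Bou}, the exterior powers of an irreducible reflection representation are irreducible and pairwise non-isomorphic. So this contribution has dimension $d_J(r-|J|+1)$ and lies in bidegree $(0,0)$. By \eqref{eq:xi}, the summand $\Xi$ contributes $\End(\Xi)$ in homological degree zero.

Hence the spectral sequence degenerates. Corollary \ref{cor:euler} now shows that $\End(\Xi)$ lies in $q$-degree zero and that \eqref{eq:count} holds.

By degeneration, the edge homomorphism $H_0(\sigma,\sigma)\to\End_{K^b(\CT)}(C)$ is surjective. It is an algebra map, because it is induced by the functor from the derived trace to the ordinary one. Its target has $\End(\Xi)$ as a direct factor. The rotator commutes with the chain map $\sigma\to B_S$, so its image in this factor is the rotator of $\Xi$.
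\end{proof}

\subsection{Powers of the rotator}

The next argument is modeled on Lusztig's observation \cite{Lus76} that the $k$-th power of Frobenius has no fixed points on the Coxeter variety for $0<k<h$.

\begin{prop}\label{prop:indep}
The classes $1,\theta,\dots,\theta^{h-1}\in H_0(\sigma,\sigma)$ are linearly independent.
\end{prop}

\begin{proof}
Let $\CA\subset\CK$ be the thick subcategory of those $Z$ for which $\Hom(Z,R)$ is acyclic. It is stable under conjugation by braids.

We first show that $\sigma^k\in\CA$ for $0<k<h$. After conjugating, we may assume that $\sigma$ lifts a bipartite Coxeter element $c$. Then $\ell(c^a)=ar$ for $0\le a\le h/2$ \cite[V, \S6, Exercise 2]{Bou}. Write $k=a+b$ with $0\le a,b\le h/2$. We get
\[
\Hom(\sigma^k,R)\simeq\Hom(\sigma^a,\sigma^{-b})\simeq\Hom(\Delta_{c^a},\nabla_{c^{-b}}).
\]
This is acyclic by Theorem \ref{thm:LW}, since $c^k\ne1$.

Let $\overline\CH$ be the quotient of $\CH(\sigma,\sigma)$ by the Hochschild complex of $\CA$. We have just seen that $\theta^k=[\sigma^k,\id]$ vanishes in $\overline\CH$ for $0<k<h$. We claim that the class of $1$ does not vanish.

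The subcategory $\CA$ contains $\Delta_w$ for all $w\neq1$, and $R$ is right orthogonal to it. So the quotient $Q=\CK/\CA$ is generated by $R$, and $Q(-,R)\simeq\Hom(-,R)$. By Lemma \ref{lem:rel}, $\overline\CH$ is the Hochschild complex of the ring $R$ with coefficients in
\[
Q(R,-)\otimes^{\mathbf L}_{\CK}\Hom(\sigma\,-,\sigma)\simeq Q(R,-)\otimes^{\mathbf L}_{\CK}\Hom(-,R)\simeq Q(R,R)\simeq R .
\]
The first step uses that $\sigma$ is invertible. The class of $1$ corresponds to the element $1$ of the right-hand side. This graded space has no negative degrees, so all its commutators with elements of $R$ have positive degree. Hence $1$ is nonzero in $H_0(\overline\CH)$.

Finally, $\theta$ is invertible, because $\sigma$ is. A nontrivial relation among $1,\dots,\theta^{h-1}$ could be divided by its lowest term. It would then express $1$ as a combination of $\theta,\dots,\theta^{h-1}$, which is impossible in $H_0(\overline\CH)$.
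\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:cusp} and \ref{thm:rot}]
Theorem \ref{thm:rot} follows from Propositions \ref{prop:count} and \ref{prop:indep}. In particular, the quotient $\End(\Xi)$ is generated by $\theta$. Its dimension is read off from \eqref{eq:count}, which takes the following form. The last summand in each identity is $\dim\End(\Xi)$.
\[
\begin{array}{ll@{\qquad}ll}
A_r:&r+1=(r+1)+0& E_6:&12=7+3+2\\
B_r,\ r\ge3:&2r=(r+1)+(r-1)+0& E_7:&18=8+4+2\cdot2+2\\
D_4:&6=5+1& E_8:&30=9+5+2\cdot3+2\cdot2+6\\
D_r,\ r\ge5:&2r-2=(r+1)+(r-3)+0& H_3:&10=4+2\cdot2+2\\
I_2(m):&m=3+(m-3)& H_4:&30=5+2\cdot3+2\cdot2+15\\
F_4:&12=5+3+4
\end{array}
\]
In every case $\dim\End(\Xi)=d_S$. Together with Proposition \ref{prop:split}, \eqref{eq:proper} and \eqref{eq:xi}, this proves Theorem \ref{thm:cusp} and completes the induction.

If $S$ is not admissible, then $\Xi=0$. If it is, put $E_S=\Xi$, so that $\Cube_S=\Xi$. Theorem \ref{thm:main} now follows from Lemma \ref{lem:free}, \eqref{eq:End} and Proposition \ref{prop:decomp}. The summands in \eqref{eq:main} are not contractible, because Solomon's modules are nonzero.
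\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GW}]
Both $C_\epsilon$ and $p_\epsilon\Cube_W$ are external tensor products over the irreducible factors of $W$. Morphism spaces between external products are tensor products. So \eqref{eq:main} writes $C_\epsilon$ as a sum of mutually orthogonal nonzero complexes, one for each choice of an admissible subset in every factor. Choosing the empty set everywhere gives $p_\epsilon\Cube_W[-|\epsilon|_+]$. This is the only choice exactly when no Coxeter graph has a branch point or an edge with label at least $4$, that is, when all factors have type $A$.
\end{proof}

\appendix
\section{Two lemmas in homological algebra}

For a dg category $\CB$ and a bimodule $M$, let $\CH_\CB(M)=\CB\otimes^{\mathbf L}_{\CB^e}M$ be the Hochschild complex. The following is a version with coefficients of Keller's localization theorem \cite{Kel}.

\begin{lem}\label{lem:rel}
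Let $\CA\subset\CB$ be a full dg subcategory with dg quotient $Q$. Let $g\colon\CG\to\CB$ be a dg functor that induces a Morita equivalence $\CG\to Q$. Then $\CH_\CB(M)/\CH_\CA(M)\simeq\CH_\CG(\overline M)$, where
\[
\overline M(G,G')=Q(gG,-)\otimes^{\mathbf L}_\CB M\otimes^{\mathbf L}_\CB Q(-,gG').
\]
Suppose further that $g_!\to g\to g_*$ are natural maps that become isomorphisms in $Q$, that the values of $g_!$ are left orthogonal to $\CA$, and that those of $g_*$ are right orthogonal to $\CA$. Then $\overline M(G,G')\simeq M(g_!G,g_*G')$. The map from $\CH_\CG(M(g-,g-))$ to the quotient is then induced by $g_!\to g\to g_*$.
\end{lem}

\begin{proof}
By Drinfeld's construction \cite{Dri}, the $\CB$-bimodule $Q$ is the cone of $\CB\otimes^{\mathbf L}_\CA\CB\to\CB$. Tensoring with $M$ identifies the quotient complex with $Q\otimes^{\mathbf L}_{\CB^e}M$. The Morita equivalence gives $Q\simeq Q(g-,-)\otimes^{\mathbf L}_\CG Q(-,g-)$. Rearranging the tensor factors cyclically proves the first claim. Under the further hypotheses we have $Q(gG,-)\simeq\CB(g_!G,-)$ and $Q(-,gG')\simeq\CB(-,g_*G')$. The remaining claims follow from the Yoneda lemma.
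\end{proof}

\begin{lem}\label{lem:split}
Let $G$ and $X$ be objects of a graded additive Karoubian category, and let $A=\End(G)$. Suppose that $H=\Hom(G,X)$ is a finitely generated graded projective $A$-module, and that $\Hom(X,G)\to\Hom_A(H,A)$ is bijective. Then $X\cong P\oplus X'$ with $P\in\add(G)$ and $\Hom(G,X')=\Hom(X',G)=0$.
\end{lem}

\begin{proof}
Put $P=H\otimes_AG\in\add(G)$. The evaluation map $e\colon P\to X$ induces a bijection on $\Hom(G,-)$. By hypothesis it also induces a bijection on $\Hom(-,G)$, and hence on $\Hom(-,P)$. The preimage of $\id_P$ is a retraction of $e$. Its kernel $X'$ has the required properties.
\end{proof}

\end{document}
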